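\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newenvironment{stmt}[1]{\par\vspace{4mm}{\bf #1.}\ \begingroup\slshape}{\endgroup\par\vspace{2mm}}
\newenvironment{pf}{\par{\bf Proof:}}{\ $\Box$\par\vspace{4mm}}

\begin{document}

\title{On the common zeros of the Jackson and Hahn-Exton $q$-Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of the Bessel function
\begin{equation}
J_\nu(x)=\sum_{n=0}^\infty\frac{(-1)^n(x/2)^{\nu+2n}}{n!\,\Gamma(\nu+1+n)},
\qquad \nu>-1 .
\end{equation}
The zeros of $J_\nu$ and $J_{\nu+m}$ interlace for $m=1,2$, but not for $m\geq3$, see
T. P\'almai and B. Apagyi \cite{PA}. For larger $m$ their relative position is governed by a
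Lommel polynomial, see S.-Y. Chung, S. Lee and Y.W. Park \cite{CLP}. Bourget's hypothesis
asserts that two Bessel functions of different non-negative integer orders have no positive zero
in common. It follows from C.L. Siegel's theorem \cite{Si} that $j_{\nu,k}$ is transcendental for
rational $\nu$, cf. G.N. Watson \cite[\S15.28]{Wa}.

The function $J_\nu$ has two principal $q$-analogues, Jackson's function $J^{(2)}_\nu(x;q)$ and
the Hahn-Exton function $J^{(3)}_\nu(x;q)$. M.E.H. Ismail \cite{Is} for the first, and
H.T. Koelink and R.F. Swarttouw \cite{KS} for the second, proved that the zeros are real and
simple and that those of orders $\nu$ and $\nu+1$ interlace. They also introduced the associated
$q$-Lommel polynomials, for which see further \cite{KVA}. Later work on the zeros has dealt mainly
with a single order, and in particular with bounds and asymptotics, e.g. \cite{ABC,BH,SS}.

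In this paper we determine the relative position of the $k$-th zero of order $\nu$ and the $l$-th
zero of order $\nu+m$ in terms of the classical zeros, for both $q$-analogues and all $\nu>-1$ and
$k,l,m\geq1$. The two zeros never meet unless $0<k-l<m/2$. In that range the main result,
Theorem 4.2, says that {\sl exactly one} of the three equations
\begin{equation}
j^{(3)}_{\nu,k}(q)=j^{(3)}_{\nu+m,l}(q),\qquad j_{\nu,k}=j_{\nu+m,l},\qquad
j^{(2)}_{\nu,k}(q)=j^{(2)}_{\nu+m,l}(q)
\end{equation}
can be satisfied, and that the first or the third is then satisfied for {\sl exactly one}
$q\in(0,1)$. The sign of $j_{\nu,k}-j_{\nu+m,l}$ tells which equation it is.

Section 2 contains the definitions and the known results that are needed. In section 3 we prove
monotonicity theorems for the zeros, using the Hellmann-Feynman method that M.E.H. Ismail and
M.E. Muldoon \cite{IM} applied to zeros of Bessel and $q$-Bessel functions. Section 4 contains
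the main result. There we also show that Bourget's hypothesis is true for $q\leq q_2\approx0.576$
in Jackson's case and for $q\leq q_3\approx0.627$ in the Hahn-Exton case, and that it fails at
infinitely many $q$ just above each of these two numbers. Section 5 is concerned with the other
half of Siegel's work. For $q=1/s$, $s=2,3,\dots$, we prove that the square of a positive zero of
a Hahn-Exton function of integer order is neither rational nor quadratic. We have not been able
to prove that these zeros are transcendental.

Koelink and Swarttouw compare the two $q$-analogues by their resemblance to $J_\nu$. As regards
common zeros the two turn out to be complementary. Joined at $q=1$ they form a single monotone
deformation with the Bessel function in the middle. Each admissible pair of zeros crosses once
along this deformation, and Bourget's classical hypothesis says that for integer orders no crossing
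takes place exactly in the middle.

\section{The Jackson and Hahn-Exton $q$-Bessel functions}

Throughout $0<q<1$. We use the notation of G. Gasper and M. Rahman \cite{GR}, so that
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $\qbin{m}{i}$ is the $q$-binomial coefficient. Put
\begin{equation}\label{F}
F(b,z)=\sum_{n=0}^\infty\frac{(-1)^nq^{\binom n2}(bq^n;q)_\infty}{(q;q)_n}z^n
=\sum_{m,n=0}^\infty\frac{(-1)^{m+n}q^{\binom{m+n}2}b^mz^n}{(q;q)_m(q;q)_n}.
\end{equation}
The second form comes from Euler's expansion of $(bq^n;q)_\infty$. It shows the symmetry
$F(b,z)=F(z,b)$ of T.H. Koornwinder and R.F. Swarttouw \cite{KoS}. Comparing coefficients gives
\begin{align}
&F(b,z)-F(b,qz)=-zF(qb,qz),\label{cont}\\
&F(b,z)-(1+b/q-z)F(b,qz)+(b/q)F(b,q^2z)=0.\label{diff}
\end{align}
The two $q$-Bessel functions are
\begin{align}
J^{(2)}_\nu(x;q)&=\frac{(q^{\nu+1};q)_\infty}{(q;q)_\infty}\sum_{n=0}^\infty
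\frac{(-1)^nq^{n(n+\nu)}(x/2)^{\nu+2n}}{(q;q)_n(q^{\nu+1};q)_n},\label{J2}\\
J^{(3)}_\nu(x;q)&=\frac{x^\nu F(q^{\nu+1},qx^2)}{(q;q)_\infty}.\label{J3}
\end{align}
We refer to $J_\nu$, $J^{(2)}_\nu$ and $J^{(3)}_\nu$ as the three families. Each satisfies a
recurrence in the order of the form
\begin{equation}\label{rec}
Y_{t+1}+Y_{t-1}=V(t)\,Y_t .
\end{equation}
By \cite[\S3.2]{Wa}, \cite{Is} and \cite[(2.13)]{KS} we may take
\begin{equation}\label{V}
\begin{array}{ll}
Y_t=J_t(x), & V(t)=2t/x,\\[1ex]
Y_t=q^{t^2/4}J^{(2)}_t(x;q),\qquad & V^{(2)}(t)=2q^{1/4}(q^{-t/2}-q^{t/2})/x,\\[1ex]
Y_t=J^{(3)}_t(x;q), & V^{(3)}(t)=x+(1-q^t)/x .
\end{array}
\end{equation}

Let $\nu>-1$. In each family all zeros are real, and there are infinitely many positive ones,
all simple. We denote them in increasing order by $j_{\nu,k}$, $j^{(2)}_{\nu,k}(q)$ and
$j^{(3)}_{\nu,k}(q)$. In each family
\begin{equation}\label{inter}
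j_{\nu,k}<j_{\nu+1,k}<j_{\nu,k+1}.
\end{equation}
These facts are in \cite[Chapter 15]{Wa}, \cite{Is} and \cite[Corollary 3.2, Theorems 3.4 and
3.7]{KS}. By Hurwitz's theorem and the implicit function theorem, each zero is an analytic
function of $(\nu,q)$. Moreover
\begin{equation}\label{lim}
\lim_{q\uparrow1}\frac{j^{(2)}_{\nu,k}(q)}{1-q}
=\lim_{q\uparrow1}\frac{2j^{(3)}_{\nu,k}(q)}{1-q}=j_{\nu,k}.
\end{equation}
Indeed, the rescaled series converge termwise, and the convergence is dominated because
$1-q^i\geq iq^{(i-1)/2}(1-q)$ and $1-q^{i+\nu}\geq\min(1,1+\nu)(1-q^i)$ for $i\geq1$.

For $0<b<1$ the zeros of $F(b,\cdot)$ are the numbers $z_k(b)=q\,j^{(3)}_{\nu,k}(q)^2$, where
$b=q^{\nu+1}$. The positivity of the norms in the Fourier-Bessel orthogonality relations
\cite[Proposition 3.5]{KS} gives
\begin{equation}\label{alt}
(-1)^{k-1}F(b,qz_k(b))>0 .
\end{equation}

We use the Hellmann-Feynman formula in the following elementary form. A dot denotes
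differentiation with respect to a real parameter.

\begin{stmt}{Lemma 2.1}
Let $y_n$ and $V_n$ be differentiable functions of a parameter, with $y_0\equiv0$ and
$y_{n+1}+y_{n-1}=V_ny_n$ for $n\geq1$. If $W_n=y_n\dot y_{n+1}-\dot y_ny_{n+1}$ tends to zero as
$n\to\infty$, then $\sum_{n\geq1}\dot V_ny_n^2=0$.
\end{stmt}

\begin{pf}
We have $W_0=0$, and differentiating the recurrence gives $W_n-W_{n-1}=\dot V_ny_n^2$.
\end{pf}

In each application below the $y_n$ are real, and $y_n\neq0$ for all large $n$.

\section{On the monotonicity of the zeros}

Our aim is to show that, when $x$ is a zero of order $\mu$, the coefficients $V^{(2)}(t)$ and
$V^{(3)}(t)$ with $0<t\leq\mu+1$ move in opposite directions as $q$ increases. The Hahn-Exton
function needs some preparation. The limit in the first lemma is known, cf. \cite{ABC,SS}.

\begin{stmt}{Lemma 3.1}
Let $b>0$ and $0<\varepsilon<1$. For all large integers $K$ the function $F(b,\cdot)$ has exactly
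$K$ zeros in $|z|<q^{\varepsilon-K}$, counted with multiplicity. If $b<1$, then $q^{k-1}z_k(b)$ is
strictly increasing in $k$ and tends to $1$.
\end{stmt}

\begin{pf}
By symmetry
\[
\frac{F(b,z)}{(z;q)_\infty}=\sum_{n=0}^\infty\frac{(-b)^nq^{\binom n2}}{(q;q)_n(z;q)_n}.
\]
On $|z|=q^{\varepsilon-K}$ we have $|(z;q)_n|\geq(|z|-1)\eta^{n-1}$ for $n\geq1$, where
$\eta=\min_{i\in\ZZ}|1-q^{\varepsilon+i}|>0$. So the sum tends to $1$ uniformly on these circles,
and Rouch\'e's theorem gives the first assertion.

If $b<1$, then $z_K<q^{\varepsilon-K}<z_{K+1}$ for large $K$. Since $\varepsilon$ is arbitrary,
$q^{k-1}z_k\to1$. By (\ref{alt}) the function $z\mapsto F(b,qz)$ vanishes in each interval
$(z_i,z_{i+1})$. Its $k$-th zero $z_k/q$ is therefore smaller than $z_{k+1}$.
\end{pf}

By the symmetry of $F$, the dependence of $z_k(b)$ on $b$ involves the function $F(z_k,\cdot)$,
and $z_k$ may exceed $1$. So we need some information outside the range $\nu>-1$.

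\begin{stmt}{Lemma 3.2}
For every $b>0$ the positive zeros of $F(b,\cdot)$ are simple.
\end{stmt}

\begin{pf}
For $b<1$ this is known. For $b=q^{-n}$, $n\geq0$, it follows from
\[
F(q^{-n},z)=(-z)^{n+1}q^{\binom{n+1}2}F(q^{n+2},q^{n+1}z),
\]
which is immediate from (\ref{F}). So let $b=q^{-\gamma}$ with $n-1<\gamma<n$ and $n\geq1$. Put
$f(z)=F(b,z)/(b;q)_\infty$ and $I=(0,q^{n-\gamma-K})$, with $K$ large.

We first bound the number of zeros in $I$ from above, by an argument in the spirit of Laguerre's
proof of Descartes' rule. The coefficients of $1,z,\dots,z^n$ in $f$ are positive, since $(b;q)_i$
has sign $(-1)^i$ for $i\leq n$. As $f$ has order zero, it is the product of the factors $1-z/w$
over its zeros $w$. Divide $f$ by the factors with $w>0$. This multiplies $f$ by a power series
with non-negative coefficients and constant term $1$, so the coefficient of $z^n$ remains positive.
Hence at least $n$ zeros of $f$ lie outside $(0,\infty)$. By Lemma 3.1, $f$ has at most $K-n$
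zeros in $I$, counted with multiplicity.

Next put $a=b/q$ and $g(z)=F(q/a,z/a)$. By (\ref{diff}),
\[
f(z)+af(q^2z)=(1+a-z)f(qz),\qquad ag(z)+g(q^2z)=(1+a-z)g(qz).
\]
So $f(z)g(qz)-af(qz)g(z)$ is invariant under $z\mapsto qz$, and therefore equals
$(1-a)g(0)\neq0$. The zeros of $g$ are the numbers $az_k(q/a)<q^{-\gamma-k}$, and at least $K-n$
of them lie in $I$. At these zeros $g(qz)$ alternates in sign by (\ref{alt}), and hence so does
$f(z)$. Thus $f$ changes sign at least $K-n-1$ times in $I$. A multiple zero in $I$ would raise
the count with multiplicity to at least $K-n+1$, which is impossible.
\end{pf}

\begin{stmt}{Proposition 3.3}
The zero $z_l(b)$ has a negative derivative with respect to $b\in(0,1)$, and it tends to $q^{1-l}$
as $b\downarrow0$. For $\mu\geq0$ the function $q\mapsto q\,j^{(3)}_{\mu,l}(q)^2$ has a negative
derivative on $(0,1)$.
\end{stmt}

\begin{pf}
The limit follows from $F(0,z)=(z;q)_\infty$. By Lemma 3.2 and symmetry,
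$\partial F/\partial b\neq0$ at $(b,z_l(b))$. So $z_l'(b)$ never vanishes. It is negative, because
$z_l(b)<q^{1-l}$ by Lemma 3.1.

Now fix $0<\beta\leq1$, put $Z=z_l(q\beta^2)$, and take $q$ as the parameter. By (\ref{diff}) the
sequence $y_n=\beta^nF(q\beta^2,q^nZ)$ satisfies the recurrence of Lemma 2.1 with
$V_n=\beta+\beta^{-1}-q^{n-1}Z/\beta$. Both $F(q\beta^2,q^nZ)$ and its derivative with respect to
$q$ converge as $n\to\infty$, so $W_n\to0$. We obtain
\[
\sum_{n\geq1}q^{n-1}\bigl(\dot Z+(n-1)Z/q\bigr)y_n^2=0,
\]
whence $\dot Z<0$. Thus both partial derivatives of $Z$ as a function of $(\beta,q)$ are negative.
Substituting $\beta=q^{\mu/2}$ completes the proof.
\end{pf}

\begin{stmt}{Theorem 3.4}
Let $\mu>0$, $0<t\leq\mu+1$ and $x=j^{(3)}_{\mu,l}(q)$. As $q$ increases from $0$ to $1$, the
number $V^{(3)}(t)$ decreases strictly from $\infty$ to $2t/j_{\mu,l}$.
\end{stmt}

\begin{pf}
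Proposition 3.3 shows that $\dot x=dx/dq<0$ and that $x\to\infty$ as $q\downarrow0$. Together with
(\ref{lim}) this gives the two limits. For $t\geq0$,
\[
\dot V^{(3)}(t)=\dot x\Bigl(1-\frac{1-q^t}{x^2}\Bigr)-\frac{tq^{t-1}}x ,
\]
which is negative if $x\geq1$.

Suppose that $x<1$. Then
\[
\phi(t)=q^{-t}\dot V^{(3)}(t)=\dot x(1-x^{-2})q^{-t}+\frac{\dot x}{x^2}-\frac t{qx}
\]
is a convex function of $t$ with $\phi(0)=\dot x<0$. By (\ref{J3}) the numbers
$y_n=J^{(3)}_{\mu+n}(x;q)$ and their derivatives $\dot y_n$ are $O(nx^n)$. So Lemma 2.1 applies
and gives $\sum_{n\geq1}q^n\phi(\mu+n)y_n^2=0$. If $\phi(t)\geq0$ for some $t\in(0,\mu+1]$, then
$\phi>0$ on $(t,\infty)$ by convexity, and the sum would be positive. Hence $\phi<0$ on
$(0,\mu+1]$.
\end{pf}

\begin{stmt}{Theorem 3.5}
Let $\mu>0$ and $x=j^{(2)}_{\mu,l}(q)$.

(i) For $0<t\leq\mu+1$ the number $V^{(2)}(t)$ is strictly increasing in $q$ and tends to
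$2t/j_{\mu,l}$ as $q\uparrow1$. If $t<\mu$, it tends to $0$ as $q\downarrow0$.

(ii) For fixed $q$ and $p\geq0$ the number $V^{(2)}(\mu-p)$ is strictly increasing in $\mu>p$.
\end{stmt}

\begin{pf}
Write $V^{(2)}(t)=C\sinh ht$, where $h=-\frac12\log q$ and $C=4q^{1/4}/x$. The sequence
$y_n=Y_{\mu+n}$ from (\ref{V}), and its derivatives with respect to $h$ and $\mu$, are
$O(q^{n^2/5})$. So Lemma 2.1 applies to both parameters. It shows that the logarithmic
derivatives of $V^{(2)}(\mu+n)$, $n\geq1$, have mean zero for the weights
$V^{(2)}(\mu+n)y_n^2\geq0$.

With $h$ as the parameter, the logarithmic derivative of $V^{(2)}(t)$ is $\dot C/C+t\coth ht$,
which is strictly increasing in $t>0$. It is therefore negative at $t=\mu+1$, and hence on
$(0,\mu+1]$. This is the monotonicity in (i). The limit at $q=1$ follows from (\ref{lim}). The
limit at $q=0$ follows from $V^{(2)}(t)=V^{(2)}(\mu)\sinh ht/\sinh h\mu$, in which $V^{(2)}(\mu)$
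is bounded.

With $\mu$ as the parameter, the logarithmic derivative of $V^{(2)}(\mu+n)$ is
$\dot C/C+h\coth h(\mu+n)$, which is strictly decreasing in $n>-\mu$. It is therefore positive for
$-\mu<n\leq1$. This proves (ii).
\end{pf}

\section{On the $q$-Lommel polynomials and the common zeros}

Fix $\nu>-1$ and integers $m\geq2$ and $l\geq1$, and put $\mu=\nu+m$. In any of the three
families let $x$ be the $l$-th positive zero of order $\mu$, and consider the matrix of order
$m-1$
\begin{equation}
L=\begin{pmatrix}
V(\mu-1)&-1&&\\
-1&V(\mu-2)&\ddots&\\
&\ddots&\ddots&-1\\
&&-1&V(\nu+1)
\end{pmatrix}.
\end{equation}
Its determinant is the value at $x$ of the Lommel or $q$-Lommel polynomial $R_{m-1,\nu+1}$ of the
family, up to a power of $q$ in Jackson's case. Rather than with this determinant we work with the
individual eigenvalues $\lambda_1<\dots<\lambda_{m-1}$ of $L$.

\subsection{The position of two zeros}

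The link between eigenvalues and zeros is a Sturm sequence argument. In the next lemma $j$
stands for the zeros of the family under consideration.

\begin{stmt}{Lemma 4.1}
For $1\leq i\leq m-1$ the numbers $\lambda_i$ and $j_{\nu,l+i}-j_{\mu,l}$ are both positive, both
zero or both negative.
\end{stmt}

\begin{pf}
Let $L_p$ be the leading principal submatrix of order $p$ and $D_p=\det L_p$, with $D_0=1$. Since
$Y_\mu=0$, the recurrence (\ref{rec}) gives $D_p=Y_{\mu-1-p}/Y_{\mu-1}$. Let $e_p$ be the number of
negative eigenvalues of $L_p$. Let $l+n_p$ be the number of zeros in $(0,x)$ of the function of
order $\mu-1-p$. Then $e_0=0$, and $n_0=0$ by (\ref{inter}).

The eigenvalues of $L_p$ and $L_{p+1}$ interlace strictly. So $e_{p+1}-e_p$ equals $1$ if
$D_pD_{p+1}<0$ or $D_p=0$, and equals $0$ otherwise. The same rule holds for $n_{p+1}-n_p$. This
follows from (\ref{inter}) and the fact that each function is positive before its first zero and
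changes sign at every zero. Hence $e_{m-1}=n_{m-1}$. Moreover, $L$ is singular if and only if
$Y_\nu=0$. These two statements are equivalent to the lemma.
\end{pf}

We can now prove the main result.

\begin{stmt}{Theorem 4.2}
Let $\nu>-1$, let $k,l,m$ be positive integers, and put
\[
\Delta=j_{\nu,k}-j_{\nu+m,l},\qquad
\Delta^{(a)}(q)=j^{(a)}_{\nu,k}(q)-j^{(a)}_{\nu+m,l}(q),\quad a=2,3 .
\]
If $k\leq l$, all three differences are negative for all $q\in(0,1)$. If $k-l\geq m/2$, all three
are positive for all $q\in(0,1)$. If $0<k-l<m/2$, exactly one of the following holds.

(a) $\Delta<0$. Then $\Delta^{(2)}<0$ on $(0,1)$, and $\Delta^{(3)}$ vanishes at exactly one point
$q_0\in(0,1)$. It is positive for $q<q_0$ and negative for $q>q_0$.

(b) $\Delta=0$. Then $\Delta^{(2)}<0<\Delta^{(3)}$ on $(0,1)$.

(c) $\Delta>0$. Then $\Delta^{(3)}>0$ on $(0,1)$, and $\Delta^{(2)}$ vanishes at exactly one point
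$q_0\in(0,1)$. It is negative for $q<q_0$ and positive for $q>q_0$.
\end{stmt}

\begin{pf}
Put $i=k-l$. The cases $i\leq0$ and $i\geq m$ follow by iterating (\ref{inter}). So let
$1\leq i\leq m-1$. Write $\lambda$, $\lambda^{(2)}(q)$ and $\lambda^{(3)}(q)$ for the $i$-th
eigenvalue of $L$ in the three families. By Lemma 4.1 they have the signs of $\Delta$,
$\Delta^{(2)}(q)$ and $\Delta^{(3)}(q)$.

The diagonal entries of $L$ are values $V(t)$ with $0<t<\mu$. If they are replaced by zeros, the
$i$-th eigenvalue becomes $-2\cos(i\pi/m)$. Theorems 3.4 and 3.5 and the minimax principle now
show that, as $q$ increases from $0$ to $1$,
\begin{align*}
&\lambda^{(2)}(q)\ \text{ increases strictly from }-2\cos(i\pi/m)\text{ to }\lambda,\\
&\lambda^{(3)}(q)\ \text{ decreases strictly from }\infty\text{ to }\lambda .
\end{align*}
So the interval $(-2\cos(i\pi/m),\infty)$ is the disjoint union of the range of $\lambda^{(2)}$,
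the point $\lambda$ and the range of $\lambda^{(3)}$, and every value is taken once. The interval
consists of positive numbers if $i\geq m/2$, and it contains $0$ if $i<m/2$. All assertions
follow.
\end{pf}

\begin{stmt}{Corollary 4.3}
Let $\nu>-1$ be rational and $0<k-l<m/2$. Then there is exactly one pair $(a,q)$, with
$a\in\{2,3\}$ and $0<q<1$, such that $j^{(a)}_{\nu,k}(q)=j^{(a)}_{\nu+m,l}(q)$.
\end{stmt}

\begin{pf}
In case (b) the number $j_{\nu,k}$ would be a zero of $R_{m-1,\nu+1}$, hence algebraic. This
contradicts Siegel's theorem.
\end{pf}

For example, $j_{0,2}\approx5.52$ is smaller than $j_{3,1}\approx6.38$. So the second zero of
$J^{(3)}_0$ equals the first zero of $J^{(3)}_3$ for exactly one $q$, whereas the corresponding
zeros of Jackson's functions never meet.

\subsection{Bourget's hypothesis}

We say that Bourget's hypothesis holds at $q$ for a $q$-analogue if no two of its functions of
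different non-negative integer orders have a common positive zero. By Theorem 4.2 the set of $q$
where it fails is countable. We now locate the lower end of this set.

\begin{stmt}{Theorem 4.4}
Let $q_3\approx0.627$ be the smallest root in $(0,1)$ of
\[
\sum_{n=0}^\infty\frac{(-1)^nq^{n(n-1)/2}}{(q;q)_n^2}=0 .
\]
If $q\leq q_3$, then $j^{(3)}_{\nu,k}<j^{(3)}_{\mu,k}<j^{(3)}_{\nu,k+1}$ for all real
$0\leq\nu<\mu$ and all $k$. In particular, Bourget's hypothesis holds for $J^{(3)}$. It fails at
infinitely many points of every interval $(q_3,q')$.
\end{stmt}

\begin{pf}
The sum equals $F(q,1)/(q;q)_\infty$. Consider $z_k(q)=q\,j^{(3)}_{0,k}(q)^2$, which is strictly
decreasing in $q$ by Proposition 3.3 and tends to $0$ as $q\uparrow1$ by (\ref{lim}). By Lemma 3.1
we have $z_1(q)<1$ and $z_2(q)>z_1(q)/q$, so $z_2(q)\to\infty$ as $q\downarrow0$. Hence $q_3$
exists and is the unique solution of $z_2(q)=1$. For $q\leq q_3$, Lemma 3.1 and Proposition 3.3
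give
\[
z_k(q^{\nu+1})<z_k(q^{\mu+1})<q^{1-k}\leq q^{1-k}z_2(q)\leq z_{k+1}(q)\leq z_{k+1}(q^{\nu+1}).
\]

At a point $q=q'>q_3$ we have $z_2(q)<1=\lim_{m\to\infty}z_1(q^{m+1})$. So
$j^{(3)}_{0,2}(q')<j^{(3)}_{m,1}(q')$ for large $m$. The opposite inequality holds at $q_3$, and
so the two zeros coincide at a point of $(q_3,q')$. Finally, $q'$ can be taken arbitrarily close
to $q_3$.
\end{pf}

For Jackson's function the threshold is determined by Ramanujan's entire function
\[
A_q(y)=\sum_{n=0}^\infty\frac{(-1)^nq^{n^2}y^n}{(q;q)_n}.
\]
It is the same constant that A.M. Odlyzko and H.S. Wilf \cite{OW} found in counting fountains of
coins.

\begin{stmt}{Theorem 4.5}
Let $q_2\approx0.576$ be the smallest root in $(0,1)$ of $A_q(1)=0$. If $q\leq q_2$, then
$J^{(2)}_\nu$ and $J^{(2)}_{\nu+m}$ have no common positive zero for any $\nu>-1$ and any integer
$m\geq1$. In particular, Bourget's hypothesis holds for $J^{(2)}$. It fails at infinitely many
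points of every interval $(q_2,q')$.
\end{stmt}

\begin{pf}
We first collect some properties of the zeros $\xi_k$ of $A_q$, cf. \cite{BH}. By (\ref{J2}) and
Hurwitz's theorem they are positive, and
\begin{equation}\label{xi}
\xi_k=\lim_{\nu\to\infty}q^\nu j^{(2)}_{\nu,k}(q)^2/4 .
\end{equation}
Theorem 4.2 with $m=2$ gives $\xi_k\leq q^2\xi_{k+1}$. So $\delta_k=q^{2k-1}\xi_k$ is
non-decreasing in $k$. Locally uniformly for $y\neq0$,
\[
\lim_{k\to\infty}(q;q)_\infty\,q^{k^2}(-y)^{-k}A_q(q^{-2k}y)
=\sum_{n\in\ZZ}q^{n^2}(-y)^n=(q^2,qy,q/y;q^2)_\infty .
\]
The limit is positive on $|y|=1$, and its only zero in $q^2\leq|y|\leq1$ is $y=q$. So for large
$k$ the function $A_q$ has exactly $k$ zeros of modulus less than $q^{-2k}$, and $\delta_k\to1$.
Thus
\begin{equation}\label{delta}
q\xi_1=\delta_1\leq\delta_2\leq\dots\leq1 .
\end{equation}

Take $l=1$ and $t=\mu+1$ in Theorem 3.5 (i), and let $\mu\to\infty$. This shows that
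$q^{1/2}\xi_1$ is non-increasing in $q$. So $\xi_1$, which is continuous in $q$, is strictly
decreasing and tends to $\infty$ as $q\downarrow0$. Also
$q/(1-q)=\sum_k\xi_k^{-1}\leq\xi_1^{-1}/(1-q^2)$, so that $\xi_1<1$ for $q$ near $1$. Hence $q_2$
exists and is the unique solution of $\xi_1=1$.

Suppose that $j^{(2)}_{\nu,k}=j^{(2)}_{\nu+m,l}$ at some $q\leq q_2$. Then $0<k-l<m/2$. Write
$\lambda(\nu,q)$ for the eigenvalue $\lambda_{k-l}$ of $L$, with $k,l,m$ fixed. It is strictly
increasing in $\nu$ by Theorem 3.5 (ii), and $\lambda(\nu,q)=0$. So $\lambda(\nu+1,q^*)>0$ for
some $q^*<q$, and then $\lambda(\nu',q^*)>0$ for all $\nu'\geq\nu+1$. By Lemma 4.1 and (\ref{xi})
we get $\xi_k\geq(q^*)^{-m}\xi_l$ at $q^*$. As $m\geq2(k-l)+1$, this implies
$\delta_k\geq\delta_l/q^*\geq\xi_1>1$, which contradicts (\ref{delta}).

At a point $q=q'>q_2$ we have $\xi_1<1$. Choose $k\geq2$ with $\delta_k>\xi_1$ and put $m=2k-1$,
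so that $\xi_k>q^{-m}\xi_1$. By (\ref{xi}), $j^{(2)}_{\nu,k}(q')>j^{(2)}_{\nu+m,1}(q')$ for large
integers $\nu$. Since $0<k-1<m/2$, we are in case (c) of Theorem 4.2 with $q_0<q'$, and $q_0>q_2$
by what has just been proved. Again $q'$ can be taken arbitrarily close to $q_2$.
\end{pf}

\section{On the arithmetic of the zeros}

Siegel's theorem concerns the quotient $J_{\nu+1}/J_\nu$ as well as the zeros. Irrationality
results for $q$-continued fractions of Ramanujan type are known, see e.g. T. Matala-aho and
V. Meril\"a \cite{MM}. The idea of using determinants to exclude quadratic values is due to
J.-P. B\'ezivin \cite{Be}. It was developed further by C. Krattenthaler, I. Rochev,
K. V\"a\"an\"anen and W. Zudilin \cite{KRVZ}, for series that satisfy a first order equation. Here
we use a determinant whose rows shift $b$ and whose columns shift $z$ in $F(b,z)$.

Let $\beta$ and $\zeta$ be non-zero complex numbers. For $m,n\geq0$ put
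\[
f(m,n)=F(\beta q^{m+1},\zeta q^{n+1}),\qquad P_{m,n}=q^{mn}\beta^n\zeta^mf(m,n),
\]
and for even $N$ put
\[
H_N=\det\bigl(q^{-mn}P_{m,n}\bigr)_{0\leq m,n<N}.
\]
The first lemma bounds the degrees of the $q$-Lommel polynomials with a shift in both the order
and the argument, cf. \cite[Lemma 4.4]{KS}.

\begin{stmt}{Lemma 5.1}
There are integers $e=N^3/3+O(N^2)$ and $e'=N^3/8+O(N^2)$ such that $q^eH_N$ is a polynomial in
$q,\beta,\zeta,P_{0,0},P_{1,1}$ with integer coefficients. This polynomial has degree at most
$e+e'$ in $q$ and total degree at most $N^2$ in $\beta,\zeta$, and it is homogeneous of degree $N$
in $P_{0,0},P_{1,1}$. The sum of the absolute values of its coefficients is $\exp O(N^2)$.
\end{stmt}

\begin{pf}
Relations (\ref{cont}) and (\ref{diff}) and the symmetry of $F$ give
\begin{align}
P_{m+1,n+1}&=P_{m,n+1}-\beta q^mP_{m,n}=P_{m+1,n}-\zeta q^nP_{m,n},\label{P1}\\
P_{m,n+1}&=(1+\beta q^m-\zeta q^n)P_{m,n}-\beta q^mP_{m,n-1}.\label{P2}
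\end{align}
In particular $P_{0,1}=P_{1,1}+\beta P_{0,0}$, and
\[
P_{n+1,n+1}=P_{n,n+1}-\beta q^nP_{n,n},\qquad
P_{n+1,n+2}=P_{n+1,n+1}-\zeta q^{n+1}P_{n,n+1}.
\]
Use these for $0\leq n-m\leq1$, then (\ref{P2}) for larger $n-m$, and symmetry for $m>n$. By
induction $P_{m,n}$ is a linear form in $P_{0,0},P_{1,1}$ over $\ZZ[q,\beta,\zeta]$. Its degree is
at most $\binom{\max(m,n)}2$ in $q$ and at most $m+n$ in $\beta,\zeta$. The absolute values of its
coefficients have sum at most $4^{m+n}$.

Consider the term of $H_N$ that belongs to a permutation $\pi$. By the rearrangement inequality,
\[
\sum_m m(N-1-m)\leq\sum_m m\pi(m)\leq\sum_m m^2 .
\]
So every exponent of $q$ is at least $-e$, where $e=\sum_{m<N}m^2$. Each integer occurs at most
twice among the numbers $\max(m,\pi(m))$. So every exponent of $q$ is at most
\[
e'=\sum_{n=N/2}^{N-1}n^2-\sum_{m<N}m(N-1-m)=\Bigl(\frac7{24}-\frac16\Bigr)N^3+O(N^2).
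\]
The other assertions are clear.
\end{pf}

\begin{stmt}{Lemma 5.2}
For fixed $q,\beta,\zeta$ and large $N$ we have $H_N\neq0$ and
$\log|H_N|=\frac56N^3\log q+O(N^2)$.
\end{stmt}

\begin{pf}
Put $b=q\beta$, $z=q\zeta$ and $f_k=f(k,k)$, so that $f_k=1+O(q^k)$. Newton's interpolation
formula at the points $1,q,q^2,\dots$ reads
\[
q^{ma}=\sum_i(-1)^iq^{\binom i2}(q;q)_i\qbin{m}{i}\qbin{a}{i}.
\]
Inserting it twice into the double series (\ref{F}) gives
\[
f(m,n)=\sum_{i\leq m}\sum_{j\leq n}\qbin{m}{i}\qbin{n}{j}
q^{\binom i2+\binom j2}b^iz^j\,q^{\binom{i+j}2}f_{i+j}.
\]
The matrix of $q$-binomial coefficients is triangular with unit diagonal. Hence
\[
H_N=(\beta\zeta bz)^{\binom N2}q^{2\binom N3}
\det\bigl(q^{\binom{i+j}2}f_{i+j}\bigr)_{0\leq i,j<N}.
\]
Replace $j$ by $N-1-j$ and use
$\binom{N-1+i-j}2=\binom{N-1}2+(N-\frac32)(i-j)+\frac12(i-j)^2$. The linear term does not affect
the determinant, so the last determinant equals $\pm q^{N\binom{N-1}2}\det(T+E)$, where
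\[
T_{ij}=q^{(i-j)^2/2},\qquad E_{ij}=q^{(i-j)^2/2}(f_{N-1+i-j}-1).
\]
The Toeplitz matrix $T$ has the symbol $(q,-q^{1/2}w,-q^{1/2}/w;q)_\infty$, which is positive on
$|w|=1$. So its eigenvalues lie in a compact subinterval of $(0,\infty)$ independent of $N$. Row
and column sums show that $\|E\|=O(q^N)$. For large $N$ the singular values of $T+E$ therefore
lie in a fixed compact subinterval of $(0,\infty)$, and $\log|\det(T+E)|=O(N)$. The total exponent
of $q$ is $N^3/3+N^3/2+O(N^2)$.
\end{pf}

\begin{stmt}{Theorem 5.3}
Let $q=r/s$ with positive integers $r<s$, let $\nu>-1$ and $x\neq0$, and let $K\subset\CC$ be a
number field of degree $d$ that contains $q^\nu$ and $x^2$. If $xJ^{(3)}_\nu(x;q)$ and
$J^{(3)}_{\nu+1}(x;q)$ are linearly dependent over $K$, then
\[
d\geq\frac{28}{11}\Bigl(1-\frac{\log r}{\log s}\Bigr).
\]
\end{stmt}

\begin{pf}
Take $\beta=q^\nu$ and $\zeta=x^2$. By (\ref{J3}), $f(0,0)$ and $f(1,0)$ are linearly dependent
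over $K$. By (\ref{P1}) there is then an $\omega\neq0$ such that $P_{0,0}/\omega$ and
$P_{1,1}/\omega$ lie in $K$. Let $c$ be a common denominator of these two numbers and of
$\beta,\zeta$. By Lemmas 5.1 and 5.2, for large even $N$,
\[
\Theta=c^{N^2+N}s^{e+e'}\omega^{-N}q^eH_N
\]
is a non-zero algebraic integer in $K$. As $0<q<1$, Lemma 5.1 bounds each of its conjugates by
$s^{e+e'}\exp O(N^2)$. By Lemma 5.2, $|\Theta|\leq s^{e+e'}q^{7N^3/6}\exp O(N^2)$. The norm of
$\Theta$ is at least $1$ in absolute value, and $e+e'=\frac{11}{24}N^3+O(N^2)$. Letting
$N\to\infty$ gives $\frac{11}{24}d\log s\geq\frac76\log(s/r)$.
\end{pf}

At a zero of $J^{(3)}_\nu$ the two numbers in Theorem 5.3 are trivially dependent. This gives the
following result.

\begin{stmt}{Corollary 5.4}
Let $\nu\geq0$ and $k\geq1$ be integers. If $q=1/s$ with an integer $s\geq2$, then
$j^{(3)}_{\nu,k}(q)^2$ is neither rational nor a quadratic irrational. If $q=r/s$ with
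$r<s^{17/28}$, then it is irrational.
\end{stmt}

\end{document}
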